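# Sharp integral tests for collisions of random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow, Peres and Sousi gave a Green function criterion for two random walks on a recurrent graph to collide infinitely often, and located the phase transition for power-law combs. We strengthen their criterion to an integral test and show that the test is optimal. We give necessary and sufficient conditions for infinitely many collisions on combs with an arbitrary monotone profile, over a class of bases including $\mathbb Z$ and $\mathbb Z^2$, and on combs over $\mathbb Z$ with i.i.d. teeth of arbitrary law. We also prove that a finite modification of a recurrent graph does not change its collision property.

## 1. Introduction

Graphs $G=(V,E)$ are infinite, connected and locally finite, with a root $o$. Let $X,Y$ be independent discrete-time simple random walks started at the same vertex, and let $Z=\#\{t:X_t=Y_t\}$. The graph has the *infinite collision property* (ICP) if $Z=\infty$ a.s. for every starting vertex. It has the *finite collision property* (FCP) if $Z<\infty$ a.s. for every starting vertex. By the zero–one law [BPS, Proposition 2.1], every recurrent graph has one of the two properties.

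Write $g_B$ for the Green kernel of the walk killed on leaving $B$, and $R$ for effective resistance. For a graph $H$ and $f:H\to\mathbb Z_+$, the graph $\mathrm{Comb}(H,f)$ is obtained by attaching to each vertex $v=(v,0)$ of $H$ a *tooth*, the path $(v,0),\dots,(v,f(v))$.

### Previous results

Krishnapur and Peres [KP] discovered that a recurrent graph can have the FCP. The best results we know of are the following.

**General graphs.** By [BPS, Theorem 3.1], a recurrent graph has the ICP if there are proper subsets $B_j\uparrow V$ with
$$\sup_x g_{B_j}(x,x)\le C\,g_{B_j}(o,o)\quad\text{for all }j.\tag{1.1}$$
In a different direction, Hutchcroft and Peres [HP] proved the ICP for recurrent reversible random graphs.

**Growing combs.** Over $\mathbb Z$, the profile $|n|^\alpha$ gives the ICP exactly when $\alpha\le1$ [BPS]. Chen and Chen [CC] proved the ICP when $\sum_n(1\vee\max_{|k|\le n}f(k))^{-1}=\infty$, and the FCP for the profile $|n|\log^\beta|n|$ with $\beta>2$. De Ambroggio, Ng, Nitzschner and Scali [DNNS] recently proved the ICP for $1<\beta\le2$. De Ambroggio, Nitzschner and Scali [DNS] found the leading-order threshold over $\mathbb Z^2$, planar percolation clusters and pre-fractal graphs. For example, over $\mathbb Z^2$ the profile $\log^\gamma\|v\|_\infty$ gives the ICP exactly when $\gamma\le1$.

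**Random combs.** In [CWZ] and [BPS] it is asked which laws of i.i.d. teeth over $\mathbb Z$ give the ICP. For tails $\mathbf P(f(0)>n)\sim Cn^{-\gamma}$, [DNNS] proves the ICP for $\gamma>1/3$ and the FCP for $\gamma<1/3$, crediting the latter to Koops.

**Finite modifications.** Z.-Q. Chen asked whether adding finitely many vertices and edges can change the collision property (see the closing questions of [BPS]). To our knowledge this has remained open.

### New results

For a recurrent graph put
$$B(r)=\{x:R(o,x)\le r\},\qquad \rho(r)=R(o,B(r)^c)=g_{B(r)}(o,o).$$
We will see that (1.1) is equivalent to $\limsup_{r\to\infty}\rho(r)/r>0$.

**Theorem 1.**

(a) *A recurrent graph has the ICP if $\displaystyle\int_1^\infty\frac{\rho(r)}{r^2}\,dr=\infty$.*

(b) *In a recurrent graph, let $o\in B_1\subset B_2\subset\cdots$ be proper subsets of $V$. Put $r_0=0$, $r_j=g_{B_j}(o,o)$ and $m_j=\sup_xg_{B_j}(x,x)$, and assume $m_j<\infty$. If*
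$$\sum_j\frac{r_j-r_{j-1}}{m_j}=\infty,$$
*then the condition in (a) holds, and so does the ICP.*

(c) *The test in (a) is optimal. If $\chi\ge0$ is nondecreasing and $\int_1^\infty\chi(r)r^{-2}dr<\infty$, then some recurrent tree of maximal degree $3$ has the FCP and satisfies $\rho(r)\ge\chi(r)$ for all large $r$.*

Part (b) contains the criterion (1.1), because $\sum(r_j-r_{j-1})/r_j=\infty$ whenever $r_j\uparrow\infty$. It also contains the criterion of [CC], by taking for $B_j$ the teeth over $[-j,j]$. The condition in (a) is not necessary for an individual graph, as the spherically symmetric trees of [BPS] with $1/2\le\beta<1$ show. For combs we obtain exact tests.

**Theorem 2.** *Let $H$ be a recurrent graph of bounded degree. Let $\langle\cdot\rangle:H\to[1,\infty)$ satisfy $\langle v\rangle\asymp1+R(o,v)$, and put $H_t=\{v:\langle v\rangle\le t\}$. Assume that for some $c>0$ and $A>1$, and all large $t$,*
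$$R(o,H\setminus H_t)\ge ct,\qquad |H_{At}|\ge2|H_t|.\tag{1.2}$$
*Let $1+f(v)\asymp F(\langle v\rangle)$, where $F:[1,\infty)\to[1,\infty)$ is any nondecreasing function. Then $\mathrm{Comb}(H,f)$ has the ICP if and only if*
$$\int_1^\infty\frac{\log t}{F(t)}\,dt=\infty.\tag{1.3}$$

For instance, let $f(v)=p(|v|)$ with $p$ nondecreasing, where $|v|$ is the graph distance from $o$ (on $\mathbb Z^2$ the sup norm is also allowed).

| Base $H$ | $\langle v\rangle$ | The ICP holds if and only if |
|---|---|---|
| $\mathbb Z$ or $\mathbb Z_+$ | $1+\lvert v\rvert$ | $\sum\frac{\log n}{1+p(n)}=\infty$ |
| $\mathbb Z^2$ | $\log(e+\lvert v\rvert)$ | $\sum\frac{\log\log n}{n(1+p(n))}=\infty$ |
| pre-fractal graphs as in [DNS], with $R\asymp\mathrm{dist}^\gamma$ | $(1+\lvert v\rvert)^\gamma$ | $\sum\frac{n^{\gamma-1}\log n}{1+p(n)}=\infty$ |

In the last row, (1.2) follows from [BCK, Lemma 2.2] and the two-sided polynomial volume bounds. Over $\mathbb Z^2$, the profile $\log n\,(\log\log n)^\beta$ gives the ICP exactly when $\beta\le2$.

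**Theorem 3.** *Let $(f(k))_{k\in\mathbb Z}$ be i.i.d. with an arbitrary law on $\mathbb Z_+$. Put*
$$M(s)=1+\mathbf E[f(0)\wedge s],\qquad \Lambda(s)=1+\mathbf E\log\big(1+(f(0)\wedge s)\big).$$
*Then $\mathrm{Comb}(\mathbb Z,f)$ a.s. has the ICP if*
$$\sum_{n\ge1}\frac{\Lambda(n)}{M(n)^{3/2}}=\infty,\tag{1.4}$$
*and a.s. has the FCP otherwise.*

This answers the question of [CWZ, BPS] for every law. In particular, the critical exponent $\gamma=1/3$ gives the ICP. More precisely, if $\mathbf P(f(0)>n)\asymp n^{-1/3}(\log n)^b$, then the ICP holds exactly when $b\le2/3$.

**Theorem 4.** *Suppose that $G$ and $G'$ differ in finitely many vertices and edges. Then $G$ has the FCP if and only if $G'$ does. Hence, if they are recurrent, $G$ has the ICP if and only if $G'$ does.*

As in [BPS], we prove the ICP by the second moment method, but we count collisions with weights. In place of off-diagonal heat kernel bounds we use Parseval's identity and energy estimates for the resolvent.

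## 2. Preliminaries

Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Let $d(x)$ be the degree, $\tau_B$ the exit time from $B$, and $\sigma_v$ the hitting time of $v$. Put
$$q^B_t(x,y)=\frac{P_x(X_t=y,\ t<\tau_B)}{d(y)},\qquad g_B=\sum_{t\ge0}q_t^B,\qquad K_B(x,y)=\sum_{t\ge0}q^B_t(x,y)^2 .$$
These kernels are symmetric. We omit $B$ when $B=V$, and we write $Kw(x)=\sum_yK(x,y)w(y)$.

For finite $B$ we have $\sum_yq^B_t(x,y)^2d(y)=q^B_{2t}(x,x)\ge q^B_{2t+1}(x,x)$. Hence
$$\tfrac12g_B(x,x)\le\sum_yK_B(x,y)d(y)\le g_B(x,x).\tag{2.1}$$
Since $q_{t+k}(x',y)\ge P_{x'}(X_k=x)\,q_t(x,y)$, we also have
$$K(x,y)\le C_{x,x'}K(x',y)\quad\text{for all }y.\tag{2.2}$$

Let $\mathcal E(\varphi)=\sum_{\{x,y\}\in E}|\varphi(x)-\varphi(y)|^2$. We use standard facts about resistance [LP]. It is a metric bounded by the graph distance, and $|\varphi(x)-\varphi(y)|^2\le R(x,y)\mathcal E(\varphi)$. So for finite nonempty $S$,
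$$|\varphi(x)|^2\le2\max_{y\in S}R(x,y)\,\mathcal E(\varphi)+\frac2{|S|}\sum_{y\in S}|\varphi(y)|^2.\tag{2.3}$$
For finite $B$,
$$g_B(x,x)=R(x,B^c)\le g_B(y,y)+R(x,y).\tag{2.4}$$
On a recurrent graph the balls $B(r)$ are finite. Moreover, for $x\ne o$, the walk from $x$ hits $o$ before returning to $x$ with probability $1/(d(x)R(o,x))$.

We use the Paley–Zygmund inequality in the following form.

**(PZ)** If a sequence of variables $0\le W\le2Z$ satisfies $EW\to\infty$ and $EW^2\le C(EW)^2$, then $P(Z=\infty)>0$. On a recurrent graph this implies the ICP, by the zero–one law.

The next lemma is an elementary counterpart of the Martin capacity criterion of [BPP], which was applied to collisions in [A]. The last-collision decomposition in its proof is also used in [HP].

**Lemma 5.** *A graph has the FCP if and only if there is $w:V\to[0,\infty)$ with $\inf_xKw(x)>0$ and $Kw(o)<\infty$.*

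*Proof.* Given such a $w$, (2.2) shows that $Kw(a)<\infty$ for every $a$. Let
$$W_n=\sum_{t\ge n}w(X_t)d(X_t)^{-2}\mathbf 1\{X_t=Y_t\}.$$
Then $E_{a,a}W_0=Kw(a)<\infty$, so $E_{a,a}W_n\to0$. By the strong Markov property,
$$E_{a,a}W_n\ge P_{a,a}(X_t=Y_t\text{ for some }t\ge n)\,\inf_xKw(x).$$
This gives the FCP.

Conversely, assume the FCP and let $w(y)=d(y)^2P_{y,y}(X_t\ne Y_t\text{ for all }t\ge1)$. Decomposing according to the time and place of the last collision gives $Kw\equiv1$. ∎

## 3. Proof of Theorem 1(a) and (b)

**(a)** Start both walks at $o$, and let $\tau_j$ be the first time one of them leaves $B(2^j)$. For $J\ge0$ put
$$\omega_t=\frac{\mathbf 1\{X_t=Y_t\}}{d(X_t)}\sum_{j=0}^J2^{-j}\mathbf 1\{t<\tau_j\},\qquad W=\sum_t\omega_t,\qquad S=\sum_{j=0}^J2^{-j}\rho(2^j).$$
Then $W\le2Z$, and $S/2\le EW\le S$ by (2.1). Since $\rho$ is nondecreasing, the hypothesis says that $S\to\infty$ as $J\to\infty$.

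Let $\mathcal F_t$ be the natural filtration. On $\{X_t=Y_t=x\}$, the Markov property, (2.1) and (2.4) give
$$E\Big[\sum_{u\ge t}\omega_u\,\Big|\,\mathcal F_t\Big]\le\sum_{j=0}^J2^{-j}g_{B(2^j)}(x,x)\le\sum_{\substack{0\le j\le J\\2^j\ge R(o,x)}}2^{-j}\big(\rho(2^j)+R(o,x)\big)\le S+2.$$
Hence $EW^2\le2S(S+2)$, and (PZ) applies.

**(b)** Let $o\in B\ne V$ with $m=\sup_xg_B(x,x)<\infty$. We claim that
$$\rho(2m)\ge\tfrac12g_B(o,o).\tag{3.1}$$
Let $u(x)=P_x(\sigma_o<\tau_B)$, so that $g_B(x,o)=u(x)g_B(o,o)$. For $x\ne o$, decomposing at the last visit to $x$ before $\sigma_o$ gives
$$u(x)\le d(x)g_B(x,x)\cdot\frac1{d(x)R(o,x)}\le\frac m{R(o,x)}.$$
Thus $u\le1/2$ outside $B(2m)$. The strong Markov property at the exit from $B(2m)$ now gives $g_B(o,o)\le\rho(2m)+\frac12g_B(o,o)$, which is (3.1).

As $m_j$ is nondecreasing, (3.1) gives $\rho(r)\ge\frac12\sum_j(r_j-r_{j-1})\mathbf 1\{2m_j\le r\}$. Therefore
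$$\int_{2m_1}^\infty\frac{\rho(r)}{r^2}\,dr\ge\frac14\sum_j\frac{r_j-r_{j-1}}{m_j}=\infty.\qquad∎$$

By (3.1), condition (1.1) implies $\limsup\rho(r)/r>0$. The converse follows by applying (2.4) to the balls $B(r)$.

## 4. The collision kernel and the resolvent

Fix a small absolute constant $\theta_0\in(0,1/10]$, specified in Lemma 7. A *truncation* is a pair $(B,\varepsilon)$ in which either $B$ is finite and $\varepsilon=0$, or $B=V$ and $0<\varepsilon\le\theta_0$. Given a truncation, define
$$\hat K(x,y)=\sum_t(1+\varepsilon)^{-2t}q_t^B(x,y)^2,\qquad \Gamma_z(x,y)=\sum_t(1+z)^{-t-1}q_t^B(x,y)\quad(|1+z|\ge1+\varepsilon).$$
Then $\hat K\uparrow K$ as $B\uparrow V$ or $\varepsilon\downarrow0$. Also, $\Gamma_z$ is the kernel of $(z+I-P_B)^{-1}$ on $\ell^2(B,d)$, where $P_B$ is the killed transition operator.

Functions on $B$ are extended by zero. Put $\|\varphi\|^2=\sum_y|\varphi(y)|^2d(y)$ and $\mathcal E_\lambda(\varphi)=\mathcal E(\varphi)+\lambda\|\varphi\|^2$. For real $\lambda\ge\varepsilon$, the kernel $\Gamma_\lambda$ is the reproducing kernel of $\mathcal E_\lambda$, so
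$$\Gamma_\lambda(x,x)=\sup\big\{|\varphi(x)|^2/\mathcal E_\lambda(\varphi):0\ne\varphi\in\ell^2(B,d)\big\}.\tag{4.1}$$

From now on $\theta\in(0,\theta_0]$, integrals in $\theta$ are over this interval unless indicated otherwise, and
$$z=(1+\varepsilon)e^{i\theta}-1,\qquad\lambda=\varepsilon+\theta,\qquad s=\lambda^{-1/2}>2.$$
We have $|z|\asymp\lambda$ and $0\le\arg z\le2\pi/3$. Consequently
$$|a+bz|\asymp a+b\lambda\qquad(a,b\ge0).\tag{4.2}$$

We also need a classical observation of Wiener. If $\alpha_t\ge0$ is summable, then
$$\frac{\theta_0}2\sum_t\alpha_t^2\le\int\Big|\sum_t\alpha_te^{-it\theta}\Big|^2d\theta\le\pi\sum_t\alpha_t^2.\tag{4.3}$$
The integrand is even in $\theta$, so the upper bound follows from Parseval's identity. For the lower bound, integrate over $[-\pi,\pi]$ against $(1-|\theta|/\theta_0)^+$. This function has nonnegative Fourier coefficients, so the off-diagonal terms may be discarded.

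**Lemma 6.** *The following hold with absolute constants.*

(a) $\hat K(x,y)\asymp\int|\Gamma_z(x,y)|^2d\theta$.

(b) $|\Gamma_z(x,x)|\asymp\mathcal E_\lambda(\Gamma_z(x,\cdot))\asymp\Gamma_\lambda(x,x)$.

(c) *If $\varepsilon=0$ and $0\le\eta\le\theta_0$, then $\int_\eta^{\theta_0}\|\Gamma_z(x,\cdot)\|^2d\theta\le C\,\Gamma_\eta(x,x)$.*

(d) *If every path from $x$ to $y$ contains $v$ (possibly $v=y$), then $|\Gamma_z(x,y)|\le|\Gamma_z(v,y)|$ and $\hat K(x,y)\le P_x(\sigma_v<\tau_B)^2\hat K(v,y)$.*

*Proof.* Part (a) is (4.3).

Let $x\in B$ and $\varphi=\Gamma_z(x,\cdot)$. Let $\nu$ be the spectral measure on $[0,2]$ of $I-P_B$ at the vector $\mathbf 1_x/d(x)$. Then
$$\|\varphi\|^2=\int\frac{\nu(d\xi)}{|\xi+z|^2},\qquad\mathcal E(\varphi)=\int\frac{\xi\,\nu(d\xi)}{|\xi+z|^2},\qquad\Gamma_z(x,x)=\int\frac{\nu(d\xi)}{\xi+z}=\mathcal E(\varphi)+\bar z\|\varphi\|^2.$$
Now (b) follows from (4.2). So does (c), since $\int_\eta^\infty(\xi+\theta)^{-2}d\theta=(\xi+\eta)^{-1}$.

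In (d), the sequence $q^B_\cdot(x,y)$ is the convolution of $q^B_\cdot(v,y)$ with $t\mapsto P_x(\sigma_v=t<\tau_B)$. The first bound follows from $|1+z|\ge1$, and the second from Young's inequality. ∎

## 5. Teeth

Let $G=\mathrm{Comb}(H,f)$ with $H$ of bounded degree. We only use truncations in which $B$ is a union of teeth. Put
$$w(v,h)=\frac1{1+h},\qquad a_v=1+(f(v)\wedge s),\qquad\ell_v=1+\log a_v.$$
The weight $w$ reflects the observation in [BPS] that collisions at height $h$ come in clusters of mean size at least $ch$.

**Lemma 7.** *With constants depending only on the maximal degree of $H$:*

(a) *For $x,v\in H$,*
$$\sum_h|\Gamma_z(x,(v,h))|^2\asymp a_v|\Gamma_z(x,v)|^2,\qquad\sum_hw(v,h)|\Gamma_z(x,(v,h))|^2\asymp\ell_v|\Gamma_z(x,v)|^2.$$

(b) $\inf_{x\in V}Kw(x)>0$.

(c) $\hat Kw((v,h))\le4+2\hat Kw(v)$.

*Proof.* (a) Write $1+z=\cosh\kappa$ with $\kappa=\sqrt{2z}\,(1+O(|z|))$. Choose $\theta_0$ so small that $|\arg\kappa|\le2\pi/5$ and $\operatorname{Re}\kappa\asymp1/s$. Solving the resolvent equation along the tooth gives
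$$\Gamma_z(x,(v,h))=\Gamma_z(x,v)\,\frac{\cosh(\kappa(f(v)-h))}{\cosh(\kappa f(v))}.$$
In the sector $|\arg u|\le2\pi/5$ we have $|\cosh u|\asymp e^{\operatorname{Re}u}$. So the ratio has modulus comparable to $e^{-h\operatorname{Re}\kappa}$. Summing over $0\le h\le f(v)$ gives (a).

(b) For $x\in H$ we have $Kw(x)\ge d(x)^{-2}$. For $x=(v,h)$ with $h\ge1$, let $J$ be the part of the tooth at heights $1,\dots,f(v)\wedge(2h-1)$. Then $g_J(x,x)\ge h/2$, while $d\le2$ and $w\ge1/(2h)$ on $J$. By (2.1), $Kw(x)\ge1/16$.

(c) Let $x=(v,h)\in B$ with $h\ge1$, and now let $J$ be the tooth without $v$. Decomposing at $\sigma_v$ and using Young's inequality gives $\hat K(x,y)\le2K_J(x,y)+2\hat K(v,y)$. It remains to show that $K_Jw(x)\le2$.

Put $k_j=K_J((v,j),x)$. By (2.1), $\sum_jk_j\le g_J(x,x)=h$. Lemma 6(d), applied on $J$, and gambler's ruin give $k_i\le(i/j)^2k_j$ for $1\le i\le j\le h$. So $k_j/j$ is nondecreasing on $[1,h]$, and Chebyshev's sum inequality gives
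$$\sum_{j\le h}\frac{k_j}j\le\frac2{h+1}\sum_{j\le h}k_j.$$
The same inequality is trivial for the sum over $j>h$. Hence $K_Jw(x)\le2$. ∎

Let $\zeta$ be the first time one of the walks leaves $B$ if $\varepsilon=0$. If $\varepsilon>0$, let $\zeta$ be independent of the walks with $P(\zeta>t)=(1+\varepsilon)^{-2t}$. Put
$$W=\sum_{t<\zeta}w(X_t)d(X_t)^{-2}\mathbf 1\{X_t=Y_t\}\le Z.$$
By the Markov property and Lemma 7(c),
$$E_{o,o}W=\hat Kw(o),\qquad E_{o,o}W^2\le2\sum_{v,h}\hat K(o,(v,h))\,w(v,h)\,\big(4+2\hat Kw(v)\big).\tag{5.1}$$

## 6. Proof of Theorem 2

The comb is recurrent, and resistances between base vertices are the same as in $H$. Let $V_t$ be the union of the teeth over $H_t$. For some $t_0\ge1$ and all $t\ge t_0$,
$$g_{V_t}(o,o)\ge ct,\qquad\max_{v\in H}g_{V_t}(v,v)\le Ct.\tag{6.1}$$
The first bound is (1.2). The second holds because a vertex of $H\setminus H_t$ adjacent to $H_t$ is within resistance $Ct$ of every vertex of $H_t$. After enlarging $A$, we may assume that $|H_{At}|\ge2|H_t|$ for all $t>0$.

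Suppose first that $F(t)<t$ for arbitrarily large $t$. Then (1.3) holds by monotonicity. By (6.1) and (2.4), the corresponding sets $V_t$ satisfy (1.1), so the ICP holds too.

We may therefore assume that $F(t)\ge ct$ for all $t\ge1$. Put
$$\Phi(a)=\frac{1+\log a}a\quad(a\ge1),\qquad\psi(t)=\Phi(F(t\vee1)),\qquad I_T=\int_0^T\psi(t)\,dt.$$
Both $\Phi$ and $\psi$ are nonincreasing. Condition (1.3) is equivalent to $I_\infty=\infty$. Indeed, for large $t$ the two integrands are comparable where $F(t)\le t^2$, and both are $O(t^{-2}\log t)$ elsewhere.

Use the truncation $(V_T,0)$ with $T\ge2t_0$, so that $\lambda=\theta$. We prove, with constants independent of $T$, that
$$\hat Kw(o)\ge cI_T,\qquad\sup_{x\in H}\hat Kw(x)\le CI_T.\tag{6.2}$$
This suffices. If $I_\infty<\infty$, then $Kw(o)<\infty$, and Lemmas 5 and 7(b) give the FCP. If $I_\infty=\infty$, then (5.1) and (PZ) give the ICP.

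For $x\in H_T$ define a measure on $(0,\theta_0]\times H_T$ by
$$\mu_x(d\theta,v)=a_v|\Gamma_z(x,v)|^2\,d\theta.$$
By Lemmas 6(a) and 7(a),
$$\hat Kw(x)\asymp\int\Phi(a_v)\,d\mu_x,\qquad\text{where}\quad c\,\psi(\langle v\rangle)\le\Phi(a_v)\le C\psi(\langle v\rangle)+\Phi(s).\tag{6.3}$$

**Lower bound.** For $t_0\le t\le T$, the same lemmas, (2.1) and (6.1) give
$$\mu_o\{\langle v\rangle\le t\}\asymp\sum_{y\in V_t}\hat K(o,y)d(y)\ge\tfrac12g_{V_t}(o,o)\ge ct.$$
Since $\psi$ is nonincreasing, the layer-cake formula gives $\int\psi(\langle v\rangle)\,d\mu_o\ge c\int_{t_0}^T\psi\ge c'I_T$. This proves the first half of (6.2).

**Upper bound, step 1: the term $\Phi(s)$.** Let $n=\lceil\lambda^{-1/3}\rceil$. The function $R(o,\cdot)$ is unbounded on $H$ and changes by at most $1$ along an edge. So there is $x'\in H$ with $R(o,x')\ge2n$ and $R(x,x')\le4n+1$.

Take a self-avoiding path in $H$ with $n$ vertices, starting at $x'$. Each of its vertices $v$ has $R(o,v)\ge n$, and hence $1+f(v)\ge cn$. The vertices of height less than $n$ in these teeth form a set of size at least $cn^2$, within resistance $6n$ of $x$. By (2.3) and (4.1),
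$$\Gamma_\lambda(x,x)\le Cn+\frac C{\lambda n^2}\le C\lambda^{-1/3}.$$
Lemmas 6(b) and 7(a) then give $\sum_va_v|\Gamma_z(x,v)|^2\le C\lambda^{-4/3}$. Therefore
$$\int\Phi(s)\,d\mu_x\le C\int\theta^{-5/6}\log(1/\theta)\,d\theta\le C.\tag{6.4}$$

**Step 2: teeth far from the root.** Put $N=N(\theta)=\Gamma_\theta(o,o)$. This function is continuous and decreasing on $[0,\theta_0]$, and $N\le CT$ by (6.1). By (2.3) and (4.1),
$$\Gamma_\theta(v,v)\le C(N(\theta)+\langle v\rangle)\qquad(v\in H,\ 0\le\theta\le\theta_0).\tag{6.5}$$
We claim that
$$\mu_x\{N\vee\langle v\rangle\le t\}\le Ct\qquad(t>0).\tag{6.6}$$

We may assume that this set is nonempty. Let $\eta=\inf\{\theta:N(\theta)\le t\}$, so that $N(\eta)\le t$. Let $\sigma$ be the hitting time of $H_t$. For $v\in H_t$,
$$\Gamma_z(x,v)=E_x\big[(1+z)^{-\sigma}\Gamma_z(X_\sigma,v);\ \sigma<\tau_{V_T}\big].$$
By Jensen's inequality and Lemma 7(a),
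$$\sum_{v\in H_t}a_v|\Gamma_z(x,v)|^2\le C\,E_x\|\Gamma_z(X_\sigma,\cdot)\|^2.$$
Integrate over $\theta\in(\eta,\theta_0]$. By Lemma 6(c) and (6.5), the result is at most $C\max_{v\in H_t}\Gamma_\eta(v,v)\le Ct$. This proves (6.6).

Fix $\delta\in(0,1)$. If $\langle v\rangle>\delta N$, then $\psi(\langle v\rangle)\le\psi(\delta(N\vee\langle v\rangle))$. Also $N\vee\langle v\rangle\le CT$ throughout. So (6.3), (6.4), (6.6) and the layer-cake formula give
$$\int\sum_{\langle v\rangle>\delta N}\ell_v|\Gamma_z(x,v)|^2d\theta\le C+C\int_0^{CT}\psi(\delta t)\,dt\le C_\delta I_T.\tag{6.7}$$

**Step 3: teeth near the root.** By Lemma 6(b),
$$|\Gamma_z(o,o)|\ge cN,\qquad|\Gamma_z(o,v)-\Gamma_z(o,o)|^2\le C\langle v\rangle N.$$
We can thus fix $\delta$, independently of $T$ and $\theta$, so that $|\Gamma_z(o,v)|\ge cN$ whenever $\langle v\rangle\le A\delta N$.

For $\langle v\rangle\le\delta N$, Lemma 6(b,d) and (6.5) give $|\Gamma_z(x,v)|\le|\Gamma_z(v,v)|\le CN$. The set $H_{A\delta N}\setminus H_{\delta N}$ has at least as many vertices as $H_{\delta N}$. Since $F$ is nondecreasing, $\ell_v\le C\ell_{v'}$ whenever $\langle v\rangle\le\langle v'\rangle$. Hence
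$$\sum_{\langle v\rangle\le\delta N}\ell_v|\Gamma_z(x,v)|^2\le C\sum_{\langle v\rangle>\delta N}\ell_v|\Gamma_z(o,v)|^2.$$
Applying (6.7) both to $x$ and to $o$ proves the second half of (6.2). ∎

## 7. Proof of Theorem 3

Take $o=0$ and use the truncation $(V,\varepsilon)$. All constants in this section are absolute. Write $M=M(s)=\mathbf Ea_0$ and $\Lambda=\Lambda(s)=\mathbf E\ell_0$, and now put $N=s/\sqrt M$. Since $1\le M\le2s$,
$$\lambda MN^2=1,\qquad1\le\sqrt{s/2}\le N\le s.$$
Define
$$I_\varepsilon=\int\Lambda N^3\,d\theta=2\int_{(\varepsilon+\theta_0)^{-1/2}}^{\varepsilon^{-1/2}}\frac{\Lambda(s)}{M(s)^{3/2}}\,ds.$$
As $\varepsilon\downarrow0$, this tends to infinity if (1.4) holds, and stays bounded otherwise.

For $k\in\mathbb Z$ put
$$\gamma_k=|\Gamma_z(0,k)|^2,\qquad U_k=\hat Kw(k),\qquad U^*=\sum_{j\in\mathbb Z}\sum_h\hat K(j,(0,h))\,w(0,h).$$
By Lemmas 6(a) and 7(a),
$$U_0\asymp\int\sum_k\ell_k\gamma_k\,d\theta,\qquad U^*\asymp\int\ell_0\sum_k\gamma_k\,d\theta.\tag{7.1}$$
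Let $\mathbb E$ average over both the comb and the walks. In (5.1), translate the term belonging to the tooth at $k$ by $-k$. By stationarity,
$$\mathbb EW=\mathbf EU_0=\mathbf EU^*,\qquad\mathbb EW^2\le2\,\mathbf E[U^*(4+2U_0)].\tag{7.2}$$

Let $g=\Gamma_\lambda(0,0)$. By Lemma 6(d), $\gamma_k$ is nonincreasing as $k$ moves away from $0$ in either direction. By Lemmas 6(b) and 7(a),
$$\gamma_0\asymp g^2,\qquad|\Gamma_z(0,k)-\Gamma_z(0,0)|^2\le C|k|g,\qquad\frac1M\sum_ka_k\gamma_k\le CN^2g.\tag{7.3}$$

**Lower bound.** By (7.3), $\gamma_k\ge cg^2$ for $|k|\le cg$. Hence $\sum_k\gamma_k\ge cg^3$. Using the test function $(1-|k|/N)^+(1-h/s)^+$ in (4.1) gives
$$\frac1g\le\frac CN+C\lambda\sum_{|k|\le N}a_k.$$
Therefore $\mathbf E[1/g\mid f(0)]\le C(1/N+\lambda NM+\lambda s)\le C/N$. By Jensen's inequality, $\mathbf E[g^3\mid f(0)]\ge cN^3$. With (7.1) and (7.2) this yields
$$\mathbb EW\ge cI_\varepsilon.\tag{7.4}$$

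**Upper bounds.** Put $b_k=1+\ell_k/\Lambda$ and $\xi_k=b_k-3a_k/M$. We have $a_k/M\le2N$ and $b_k\le2+\log(1+s)\le CN$. So the $\xi_k$ are i.i.d. with
$$\mathbf E\xi_k=-1,\qquad\mathbf E|\xi_k|\le5,\qquad|\xi_k|\le C_0N.$$
For $\eta=1/(5C_0N)$ we get $\mathbf Ee^{\eta\xi_k}\le1-\eta+5C_0N\eta^2=1$. Define
$$D=\max_\pm\ \sup_{n\ge0}\sum_{k=1}^n\xi_{\pm k},\qquad L=N+D.$$
The maximal inequality for nonnegative supermartingales gives $\mathbf P(D>u)\le2e^{-\eta u}$. Hence $\mathbf EL^6\le CN^6$. Note that $L$ does not depend on $f(0)$.

Take $n=\lceil2L\rceil$. Since $b_k\ge1$, we have $\frac3M\sum_{k=1}^na_k\ge n-D\ge L$. By monotonicity and (7.3), $\gamma_n\le CN^2g/L\le CLg$. Using (7.3) again, $g^2\le C\gamma_n+Cng\le CLg$. Thus $g\le CL$.

Summation by parts gives
$$\sum_{k\ge1}\xi_k\gamma_k=\sum_{j\ge1}(\gamma_j-\gamma_{j+1})\sum_{k=1}^j\xi_k\le D\gamma_0,$$
and likewise on the negative half-line. Consequently
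$$\sum_kb_k\gamma_k\le(b_0+2D)\gamma_0+\frac3M\sum_ka_k\gamma_k\le CL^3.$$
In particular, $\sum_k\gamma_k\le CL^3$ and $\sum_k\ell_k\gamma_k\le C\Lambda L^3$.

Let $Q=\int\Lambda L^3d\theta$, which is a function of $(f(k))_{k\ne0}$. By (7.1),
$$U_0\le CQ,\qquad\mathbf E[U^*\mid(f(k))_{k\ne0}]\le CQ.$$
Minkowski's inequality gives $\mathbf EQ^2\le CI_\varepsilon^2$. So (7.2) yields
$$\mathbf EU_0\le CI_\varepsilon,\qquad\mathbb EW^2\le C(I_\varepsilon+I_\varepsilon^2).\tag{7.5}$$

**Conclusion.** If the series in (1.4) converges, letting $\varepsilon\downarrow0$ in (7.5) shows that $Kw(0)<\infty$ a.s. Lemmas 5 and 7(b) give the FCP.

If the series diverges, then (7.4), (7.5) and (PZ) show that $Z=\infty$ with positive averaged probability. By the zero–one law, the comb has the ICP with positive probability. This event is shift invariant, so it has probability one. ∎

## 8. Proof of Theorem 1(c)

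**The tree.** Let $\chi_1(k)=\chi(10k)+\sqrt k$. For $n\ge1$ let $F_n$ be the least integer $k\ge1$ with $\chi_1(k)\ge n$. Then $\#\{n:F_n\le k\}=\lfloor\chi_1(k)\rfloor$, so
$$\sum_n\frac1{F_n}=\sum_k\frac{\lfloor\chi_1(k)\rfloor}{k(k+1)}<\infty.$$
As $F_n$ is nondecreasing, this also gives $n/F_n\to0$.

Start with $\mathbb Z_+$, rooted at $0$. To each $n\ge1$ attach a path of length $F_n$, called the *stem*. Make its far end the root of a complete binary tree of depth $\lceil2\log_2n\rceil$, called the *crown*. The crown has between $n^2$ and $4n^2$ vertices. Let $\mathsf T_n$ consist of $n$, its stem and its crown.

The resulting tree is recurrent and has maximal degree $3$. For large $r$, every $\mathsf T_n$ with $F_n\le r/5$ lies in $B(r)$. Hence $\rho(r)\ge\lfloor\chi_1(\lfloor r/5\rfloor)\rfloor\ge\chi(r)$.

We check the conditions of Lemma 5 for $w=1/(1+h)$, where the height $h$ is the distance to $\mathbb Z_+$.

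**Lower bound on $Kw$.** If $x\in\mathbb Z_+$, or if $x\in\mathsf T_n$ and $2h(x)\le F_n$, the proof of Lemma 7(b) applies. Otherwise take $J=\mathsf T_n\setminus\{n\}$. Then $g_J(x,x)=h(x)\ge F_n/2$, and $w\ge c/F_n$ on $J$. So (2.1) gives $Kw(x)\ge c$.

**Finiteness of $Kw(0)$.** Use any truncation $(B,0)$ with $0\in B$. Put $N=\lambda^{-1/4}$ and $\varphi=\Gamma_z(0,\cdot)$.

For $n\ge N$, the tree $\mathsf T_n$ has at least $N^2$ vertices within distance $N^2$ of $n$. Applying (2.3) inside each such $\mathsf T_n$ and summing gives
$$\sum_{n\ge N}|\varphi(n)|^2\le2N^2\mathcal E_\lambda(\varphi).$$
Now (2.3) with $S=\mathbb Z\cap[N,3N]$ gives $|\varphi(0)|^2\le CN\mathcal E_\lambda(\varphi)$. By Lemma 6(b), it follows that $|\varphi(0)|\asymp\mathcal E_\lambda(\varphi)\le CN$. By Lemma 6(d), $|\varphi(y)|\le|\varphi(n)|\le CN$ for $y\in\mathsf T_n$. Thus
$$\sum_{n\ge0}|\varphi(n)|^2\le CN^3,\qquad\|\varphi\|^2\le CN^5.$$

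We cover the vertices by four classes and bound their contributions to $\sum_yw(y)|\varphi(y)|^2$:

- Base and stem vertices of height at most $N^2$ contribute at most $CN^3\log(2N)$.
- Vertices of height greater than $N^2$ contribute at most $CN^3$.
- Crowns with $n\le N$ contribute at most $CN^2\sum_{n\le N}n^2/F_n$.
- Crowns with $n>N$ contribute at most $CN^5/F_{\lceil N\rceil}$.

Integrate against $|d\theta|=4N^{-5}dN$. By Lemma 6(a), $\hat Kw(0)\le C+C\sum_n1/F_n$, uniformly in $B$. Hence $Kw(0)<\infty$, and the tree has the FCP. ∎

## 9. Proof of Theorem 4

Primes refer to $G'$. Fix a common vertex $o$. Let $U$ be the set of common vertices, other than $o$, that have the same neighbours in both graphs. The sets $S=V\setminus U$ and $S'=V'\setminus U$ are finite. We will show that
$$K(x,y)\asymp K'(x,y)\quad\text{uniformly in }x,y\in U.\tag{9.1}$$

**Comparison at the root.** Use the truncations $(V,\varepsilon)$ and $(V',\varepsilon)$. Given $\varphi\in\ell^2(V,d)$, let $\varphi'=\varphi$ on $U$ and $\varphi'=\varphi(o)$ on $S'$. Each of the finitely many edges from some $x\in U$ to $S'$ contributes
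$$|\varphi(x)-\varphi(o)|^2\le\mathrm{dist}_G(o,x)\,\mathcal E(\varphi)$$
to $\mathcal E'(\varphi')$. Hence $\mathcal E'_\lambda(\varphi')\le C\mathcal E_\lambda(\varphi)$. By (4.1), and by exchanging the two graphs, $\Gamma_\lambda(o,o)\asymp\Gamma'_\lambda(o,o)$. Lemma 6(b) now gives
$$|\Gamma_z(o,o)|\asymp|\Gamma'_z(o,o)|\quad\text{uniformly in }\varepsilon\text{ and }\theta.$$

Let $\alpha$ be a nonnegative summable sequence. Apply (4.3) to $(1+\varepsilon)^{-t}(\alpha*q(o,o))_t$ and to its analogue in $G'$, and let $\varepsilon\downarrow0$. We obtain
$$\|\alpha*q(o,o)\|_{\ell^2}\asymp\|\alpha*q'(o,o)\|_{\ell^2}\quad\text{uniformly in }\alpha.\tag{9.2}$$

**Comparison on $U$.** For $x\in U$ and $a\in S$, let $\pi_{x,a}(t)=P_x(\tau_U=t,\ X_t=a)$ and $\pi_x=\sum_a\pi_{x,a}$. Decompose a path at its first and last visits to $S$, and reverse the final piece. This gives
$$q(x,y)=q^U(x,y)+\sum_{a,b\in S}\pi_{x,a}*q(a,b)*\pi_{y,b}\qquad(x,y\in U).$$
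For $a,b\in S$ and $k=\mathrm{dist}(o,a)+\mathrm{dist}(o,b)$, we have $q_t(a,b)\le Cq_{t+k}(o,o)$ and $q_t(o,o)\le Cq_{t+k}(a,b)$. All the sequences are nonnegative and $S$ is finite, so
$$K(x,y)\asymp K_U(x,y)+\|\pi_x*\pi_y*q(o,o)\|_{\ell^2}^2.$$
The analogous estimate holds in $G'$ with the same $K_U$, $\pi_x$ and $\pi_y$. So (9.2) proves (9.1).

**Conclusion.** Suppose that $G$ has the FCP, and let $w$ be given by Lemma 5. Fix $u\in U$ and put $w'=w\mathbf 1_U+\mathbf 1_{\{u\}}$.

The pair $(X,Y)$ is transient, so $K(u,u)<\infty$, and hence $Kw'(u)<\infty$ by (2.2). By (2.2) and symmetry, $K(x,a)\le CK(x,u)$ for all $x$ and all $a\in S$. Hence $Kw'\ge cKw$.

By (9.1), $K'w'(u)<\infty$ and $\inf_{x\in U}K'w'(x)>0$. For the finitely many $x\in S'$ we have $K'w'(x)\ge K'(x,u)>0$. Lemma 5, with root $u$, shows that $G'$ has the FCP. The converse follows by exchanging the two graphs. ∎

## References

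[A] J. Astoquillca, *Collision properties in discrete and continuous time on bounded-degree graphs*, arXiv:2608.23989.

[BCK] M. T. Barlow, T. Coulhon and T. Kumagai, *Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs*, Comm. Pure Appl. Math. 58 (2005), 1642–1677.

[BPS] M. T. Barlow, Y. Peres and P. Sousi, *Collisions of random walks*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012), 922–946; arXiv:1003.3255.

[BPP] I. Benjamini, R. Pemantle and Y. Peres, *Martin capacity for Markov chains*, Ann. Probab. 23 (1995), 1332–1346.

[CC] X. Chen and D. Chen, *Some sufficient conditions for infinite collisions of simple random walks on a wedge comb*, Electron. J. Probab. 16 (2011), 1341–1355.

[CWZ] D. Chen, B. Wei and F. Zhang, *A note on the finite collision property of random walks*, Statist. Probab. Lett. 78 (2008), 1742–1747.

[DNNS] U. De Ambroggio, J. Ng, M. Nitzschner and C. Scali, *On the phase transition for the number of collisions on comb graphs*, arXiv:2609.05343.

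[DNS] U. De Ambroggio, M. Nitzschner and C. Scali, *Collisions of random walks on comb graphs with a planar base*, arXiv:2508.19814.

[HP] T. Hutchcroft and Y. Peres, *Collisions of random walks in reversible random graphs*, Electron. Commun. Probab. 20 (2015); arXiv:1505.02484.

[KP] M. Krishnapur and Y. Peres, *Recurrent graphs where two independent random walks collide finitely often*, Electron. Commun. Probab. 9 (2004), 72–81.

[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
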